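\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Sharp bounds on the energy distribution of nonsingular black holes with arbitrary mass and redshift functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy distributions in the Einstein, Landau-Lifshitz, Weinberg and M\o ller prescriptions are studied for all static, spherically symmetric, asymptotically flat spacetimes with a nonsingular centre, with any number of horizons. Under the dominant energy condition it is proved that the total negative M\o ller energy never exceeds the ADM mass $M$. Every region therefore has M\o ller energy between $-M$ and $2M$, and a centred ball has at most $8M/5$. The bound $M$ improves to $4M/5$ in the absence of horizons and to $M/2$ for nonlinear electrodynamics. Explicit families of smooth metrics show that all these constants are optimal. The Einstein energy is nondecreasing from $0$ to $M$ through every horizon, although the mass function can exceed $M$ by an arbitrary factor. The general bounds also hold in a second class, which contains the charged black hole with logistic mass function. For that solution the negative M\o ller energy is independent of the nonzero charge and lies between $e^{-3}M/2$ and $e^{-2}M$.
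\end{abstract}

\section{Introduction}

The energy-momentum complexes of Einstein \cite{Einstein}, Landau and Lifshitz \cite{Landau}, Weinberg \cite{Weinberg} and M\o ller \cite{Moller} assign an energy to a finite region of a gravitating system. Their values depend on the prescription and on the coordinates. Nevertheless, the first three agree on Kerr-Schild metrics \cite{ACV}, and they are related to quasi-local energy once a suitable reference is chosen \cite{CLN}. For general spherically symmetric metrics the enclosed energies were computed by Virbhadra \cite{Virbhadra} and Xulu \cite{Xulu}; see also \cite{Matyjasek}.

Radinschi et al.\ \cite{Radinschi} evaluated the four complexes for a charged nonsingular black hole of Balart and Vagenas \cite{Balart}, whose mass function is modelled on the logistic distribution. They found a well-behaved Einstein energy, divergent Landau-Lifshitz and Weinberg energies, and a M\o ller energy that is negative near the centre. They took this as support for the view of \cite{Virbhadra} that the Einstein complex is the most reliable. A formula for one solution cannot show whether such behavior is general, or how negative the energy can become.

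For a time-independent metric the M\o ller energy is the Tolman-Komar mass \cite{Tolman,Komar}, on which there is some earlier work. Burinskii et al.\ \cite{Burinskii} computed its negative contributions in regular Kerr-Schild models. Zaslavskii \cite{Zaslavskii} proved that it is negative in every static region under the event horizon of a regular black hole, and proposed it as a measure of the violation of the strong energy condition. Heusler \cite{Heusler} showed that the dominant energy condition bounds its value at the event horizon by $M$, a result closely related to Visser's temperature bound \cite{Visser}. To our knowledge, no universal bound on the amount of negative energy has been given.

Here we obtain the optimal bound, for arbitrary metric functions and any number of horizons. The main difficulty lies in the trapped regions, where the M\o ller density admits no lower bound by a multiple of the Einstein density. We overcome it by constructing a monotone quantity. Monotone quantities also underlie the sharp Buchdahl-type inequalities of \cite{Andreasson,Karageorgis}, which concern $2m/r$ in horizonless bodies.

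The paper is arranged as follows. Section 2 describes the spacetimes and Section 3 recalls the four complexes. In Section 4 we give the energy distributions, prove the bounds and show that they are optimal. Section 5 collects the results and treats the logistic black hole and its limiting cases. We set $c=G=1$ and use the signature $(+,-,-,-)$. Greek indices run over $0,\dots,3$ and Latin ones over $1,2,3$. A prime denotes $d/dr$, a dot denotes $d/ds$ with $s=\ln r$, and $X_\pm=\max(\pm X,0)$.

\section{Nonsingular Black Holes with Arbitrary Mass and Redshift Functions}

We consider the line element
\begin{equation}\label{metric}
ds^2=N^2f\,dv^2-2N\,dv\,dr-r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-\frac{2m}{r},
\end{equation}
where $m(r)$ and $N(r)>0$ are smooth for $r>0$. It is regular at the horizons $f=0$, whose number and degeneracy are not restricted. The regions $f>0$ are static and the regions $f<0$ are trapped. With $\rho=T^v_v$, $p=-T^r_r$ and $p_\perp=-T^\theta_\theta$, the field equations read
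\begin{gather}
m'=4\pi r^2\rho,\qquad fN'=4\pi rN(\rho+p),\qquad N'=4\pi rN\,T_{rr},\label{field}\\
\left[\frac{r^2(N^2f)'}{2N}\right]'=4\pi r^2N(\rho+p+2p_\perp).\label{tolman}
\end{gather}
We assume throughout that the centre is nonsingular: as $r\to0$, $m=O(r^3)$, $N$ has a positive finite limit, and $\rho,p,p_\perp$ are bounded. At infinity we assume only that $N\to1$ and that $m$ has a finite limit $M$.

It is convenient to describe the source by
\begin{equation}\label{abc}
a=2\pi r^3N(\rho-p),\qquad b=\tfrac12r^2N',\qquad c=4\pi r^3Np_\perp ,
\end{equation}
so that $4\pi r^3N\rho=a+fb$ and $4\pi r^3Np=-a+fb$. For $f>0$ the energy density and radial pressure are $\rho$ and $p$. For $f<0$ they are $-p$ and $-\rho$. In both cases they equal $(a+|f|b)/(4\pi r^3N)$ and $(-a+|f|b)/(4\pi r^3N)$. At $f=0$ the source is the sum of a diagonal tensor with $p=-\rho$ and a null dust term proportional to $b$. The dominant energy condition is thus equivalent, for all values of $f$, to
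\begin{equation}\label{DEC}
a\ge0,\qquad b\ge0,\qquad |c|\le a+|f|b .
\end{equation}

We treat two classes of spacetimes.
\begin{itemize}
\item \emph{Class I}: the dominant energy condition (\ref{DEC}) holds everywhere.
\item \emph{Class II}: $N\equiv1$, $\rho\ge0$ and $p_\perp\le\rho$.
\end{itemize}
Class I contains both stars and nonsingular black holes (see \cite{Maeda} for examples of the latter). The condition $N\equiv1$ holds for solutions of nonlinear electrodynamics. It gives
\begin{equation}\label{NED}
p=-\rho,\qquad p_\perp=-\rho-\tfrac12r\rho',
\end{equation}
so Class II requires that $r^4\rho$ be nonnegative and nondecreasing. It allows the weak energy condition to fail.

The logistic black hole of \cite{Balart,Radinschi}, with charge $q\ne0$ and parameter $\beta>0$, has $N\equiv1$ and
\begin{equation}\label{logistic}
m=M\sech^{2\beta}x,\qquad x=\sqrt{\frac{q^2}{2\beta Mr}} .
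\end{equation}
For this solution $4\pi r^4\rho=\frac12q^2\,x^{-1}\tanh x\,\sech^{2\beta}x$, which is positive and increases with $r$. It therefore belongs to Class II. It is not in Class I, because $\rho$ increases away from the centre.

\section{The Four Energy-Momentum Complexes}

The Einstein complex is $\frac1{16\pi}h^{\mu\lambda}_{\nu\;,\lambda}$, with
\begin{equation}
h^{\mu\lambda}_\nu=\frac{g_{\nu\sigma}}{\sqrt{-g}}\left[-g\left(g^{\mu\sigma}g^{\lambda\kappa}-g^{\lambda\sigma}g^{\mu\kappa}\right)\right]_{,\kappa}.
\end{equation}
The Landau-Lifshitz complex is $\frac1{16\pi}S^{\mu\nu\rho\sigma}{}_{,\rho\sigma}$, with
\begin{equation}
S^{\mu\nu\rho\sigma}=-g\left(g^{\mu\nu}g^{\rho\sigma}-g^{\mu\rho}g^{\nu\sigma}\right).
\end{equation}
The Weinberg complex is $\frac1{16\pi}D^{\lambda\mu\nu}{}_{,\lambda}$. Writing $\gamma_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu}$ and raising indices with $\eta$, one has
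\begin{equation}
D^{\lambda\mu\nu}=\eta^{\mu\nu}\left(\partial^\lambda\gamma^\kappa_\kappa-\partial_\kappa\gamma^{\kappa\lambda}\right)-\eta^{\lambda\nu}\left(\partial^\mu\gamma^\kappa_\kappa-\partial_\kappa\gamma^{\kappa\mu}\right)+\partial^\mu\gamma^{\lambda\nu}-\partial^\lambda\gamma^{\mu\nu}.
\end{equation}
The M\o ller complex is $\frac1{8\pi}M^{\mu\lambda}_{\nu\;,\lambda}$, with
\begin{equation}
M^{\mu\lambda}_\nu=\sqrt{-g}\left(g_{\nu\sigma,\kappa}-g_{\nu\kappa,\sigma}\right)g^{\mu\kappa}g^{\lambda\sigma}.
\end{equation}
In each case the energy in a region $\Omega$ of a slice $t=\mathrm{const}$ is the integral over $\Omega$ of the time-time component of the complex. For a ball, Gauss' theorem turns it into the flux of the superpotential through the boundary.

\section{Energy and Momentum Distributions and Their Sharp Bounds}

Let $t=v-h(r)$ with $h$ arbitrary, and let $x^i=rn^i$ be the Cartesian coordinates built from $r,\theta,\phi$. Then $g_{tt}=N^2f$ and $g_{tr}^2-g_{tt}g_{rr}=N^2$. The choice $h'=1/(Nf)$ gives the Schwarzschild Cartesian coordinates used in \cite{Radinschi}. The superpotentials are
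\begin{equation}
h^{0i}_0=\frac{4Nm}{r^2}n^i,\qquad S^{00ij}{}_{,j}=D^{i00}=\frac{2(-g_{rr}-1)}{r}n^i,\qquad M^{0i}_0=\frac{(N^2f)'}{N}n^i .
\end{equation}
The energies inside the sphere of radius $r$ are therefore
\begin{equation}\label{energies}
E_E=Nm,\qquad E_M=\frac{r^2(N^2f)'}{2N}=N(m+4\pi r^3p),\qquad E_{LL}=E_W=\frac r2(-g_{rr}-1).
\end{equation}
These are special cases of the formulae in \cite{Virbhadra,Xulu}. The Cartesian momenta of the ball vanish by rotational symmetry.

The last expression in (\ref{energies}) depends on $h$. In Schwarzschild Cartesian coordinates it equals $m/f$, which is unbounded near every horizon. In contrast, $E_E$ and $E_M$ do not depend on $h$ and are smooth across the horizons. For any measurable region $\Omega$ they give
\[
E_E(\Omega)=\int_\Omega\frac{E_E'}{4\pi r^2}\,d^3x,\qquad E_M(\Omega)=\int_\Omega\frac{E_M'}{4\pi r^2}\,d^3x .
\]
By (\ref{tolman}), the \emph{total negative M\o ller energy} is
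\begin{equation}
\mathcal E^-=\int_0^\infty(E_M')_-\,dr=4\pi\int_0^\infty N\,(\rho+p+2p_\perp)_-\,r^2dr .
\end{equation}

\begin{theorem}
For every spacetime in Class I or Class II the following hold.
\begin{enumerate}
\item[(i)] $E_E(r)$ is nondecreasing from $0$ to $M$. Hence $0\le E_E(\Omega)\le M$ for every region.
\item[(ii)] $\mathcal E^-\le M$. Hence $-M\le E_M(\Omega)\le2M$ for every region.
\item[(iii)] $-M\le E_M(r)\le\frac85M$ for every $r$.
\item[(iv)] In Class I, $\mathcal E^-\le\frac45M$ if $2m/r\le\frac32$ everywhere, in particular if there is no horizon. Also in Class I, $\mathcal E^-\le\frac12M$ if $N\equiv1$.
\end{enumerate}
None of the constants in (ii)--(iv) can be improved, even within Class I.
\end{theorem}

\paragraph{The radial equations and the proof of (i).}
Write
\begin{equation}
E=E_E,\quad K=E_M,\quad \Delta=E-K,\quad B=2E-K,\quad R=Nr .
\end{equation}
Equations (\ref{field})--(\ref{abc}) and (\ref{energies}) become
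\begin{equation}\label{system}
\dot E=a+b,\quad \dot R=R+2b,\quad \dot K=2fb+2c,\quad \Delta=a-fb,\quad f=1-\frac{2E}{R}.
\end{equation}
In both classes $a,b\ge0$, so $\dot E\ge0$. Since $E$ tends to $0$ at the centre and to $M$ at infinity, (i) follows. In particular $f\le1$.

The function $K$ also vanishes at the centre, and it tends to $M$ at infinity. Indeed, in Class I we have $|\dot K|\le4\dot E$ for large $r$, while in Class II we have $\dot B=2(a-c)\ge0$. In either case $\Delta$ has a limit, possibly $+\infty$. For large $r$ we have $|\Delta|\le\dot E$, which is integrable in $s$, so this limit is zero.

Consequently (ii) is equivalent to
\begin{equation}\label{goal}
\int_{-\infty}^{\infty}(\dot K)_+\,ds\le2M ,
\end{equation}
and it implies the lower bound in (iii). In Class II, $\dot K=2c\le2\dot E$ gives (\ref{goal}), and $K=E-a\le M$ gives the upper bound in (iii). For the rest of the proof we work in Class I.

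\paragraph{Pointwise estimates.}
From (\ref{DEC}) and (\ref{system}),
\begin{equation}\label{range}
-2a-4f_-b\le\dot K\le2a+4f_+b .
\end{equation}
In particular $\dot K\le4\dot E$ everywhere. If $\Delta<0$, then $fb>a\ge0$, so $f>0$ and $a<b$. If $\Delta\ge0$, then $f_+b\le a$. It follows that
\begin{align}
-\dot E\le\dot K\le4\dot E&\qquad\text{where }\Delta<0,\label{neg}\\
-2\dot E\le\dot K\le3\dot E&\qquad\text{where }\Delta\ge0\text{ and }f\ge-\tfrac12 .\label{pos}
\end{align}

We shall also need
\begin{equation}\label{static}
B\le4E\qquad\text{wherever }f>0 .
\end{equation}
To see this, note that $4E-B=K+2E$ is nondecreasing on each component of $\{f>0\}$, by (\ref{range}). The left end of such a component is either the centre, where $K+2E=0$, or a zero of $f$ with $f'\ge0$, where $K=\frac12r^2Nf'\ge0$. This proves (\ref{static}).

\paragraph{The upper bound in (iii), and (iv).}
Integrating $\dot K\le4\dot E$ from the centre gives $K\le4E$. At a point with $\Delta\ge0$ we have $K\le E\le M$. At a point with $\Delta<0$, (\ref{neg}) shows that $K+E$ is nondecreasing up to the next zero of $\Delta$, or up to infinity. There it equals $2E\le2M$. Thus
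\begin{equation}
K\le\min(4E,\;2M-E)\le\tfrac85M .
\end{equation}

Suppose next that $2m/r\le\frac32$ everywhere, that is, $f\ge-\frac12$. By (\ref{pos}), $(\dot K)_-\le\frac25(3\dot E-\dot K)$ where $\Delta\ge0$. By (\ref{neg}), $(\dot K)_-\le\frac15(4\dot E-\dot K)$ where $\Delta<0$. On the set $\Delta=0$ we have $\dot\Delta=0$ almost everywhere. Hence, almost everywhere,
\begin{equation}
(\dot K)_-\le\frac45\dot E+\frac{d}{ds}\left(\frac25\Delta_+-\frac15\Delta_-\right).
\end{equation}
Since $\Delta$ vanishes at both ends, integration gives $\mathcal E^-\le\frac45M$.

If instead $N\equiv1$, then $b=0$ and $|\dot K|\le2\dot E$. So $(\dot K)_-\le\dot E-\frac12\dot K$, and $\mathcal E^-\le\frac12M$.

\paragraph{The proof of (ii).}
The last two arguments do not apply in general, because (\ref{range}) gives no uniform lower bound for $\dot K/\dot E$ as $f\to-\infty$. Define
\begin{equation}\label{Psi}
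C=\max(4E,B),\qquad
\Psi=\begin{cases}\Delta,&\Delta\le0,\\[4pt] \dfrac{R\,\Delta}{2\max(R,C)},&\Delta\ge0 .\end{cases}
\end{equation}
The function $\Psi$ is locally Lipschitz in $s$. It vanishes at both ends, since $|\Psi|\le|\Delta|$. Therefore (\ref{goal}) follows by integration from
\begin{equation}\label{key}
(\dot K)_++\dot\Psi\le2\dot E\qquad\text{almost everywhere}.
\end{equation}
We prove (\ref{key}) in three cases, using the fact that two Lipschitz functions have the same derivative almost everywhere on the set where they agree.

\emph{Case 1: $\Delta\le0$.} Here $\Psi=\Delta$. Where $\Delta<0$, (\ref{neg}) gives $(\dot K)_+\le\dot K+\dot E=2\dot E-\dot\Delta$. Almost everywhere on $\{\Delta=0\}$ we have $\dot\Psi=0$ and $\dot K=\dot E$.

\emph{Case 2: $\Delta>0$ and $f\ge\frac12$.} Here $R\ge4E$, and $C=4E$ by (\ref{static}), so $\Psi=\Delta/2$. By (\ref{pos}), $|\dot K|\le3\dot E$. Hence
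\[
(\dot K)_+=\tfrac12\big(\dot K+|\dot K|\big)\le\tfrac12\big(\dot K+3\dot E\big)=2\dot E-\tfrac12\dot\Delta .
\]

\emph{Case 3: $\Delta>0$ and $f<\frac12$.} Here $R<4E\le C$, so $\Psi=R\Delta/(2C)$. Put $\sigma=2a-\dot K$. Then (\ref{range}) reads
\begin{equation}\label{sigma}
-4f_+b\le\sigma\le4a+4f_-b ,
\end{equation}
and (\ref{system}) yields the identities
\begin{equation}\label{ident}
\dot B=2b+\sigma,\qquad \frac{d}{ds}(R\Delta)=2Bb+R\sigma,\qquad 2\dot E-(\dot K)_+=2b+\min(\sigma,2a).
\end{equation}
For the second identity one uses $\dot\Delta=b-a+\sigma=(1-f)b-\Delta+\sigma$ and $R(1-f)=2E$.

Since $f<\frac12$, we have $\dot B\ge2b(1-2f_+)\ge0$. So $\dot C\ge0$, and $\dot\Psi\le(2Bb+R\sigma)/(2C)$. It remains to show that
\begin{equation}\label{last}
2Bb+R\sigma\le4Cb+2C\min(\sigma,2a).
\end{equation}

Suppose first that $\sigma\ge0$. By (\ref{sigma}), $\sigma\le2\min(\sigma,2a)+4f_-b$. Moreover $R\le C$ and $Rf_-\le2E\le C/2$. Thus $R\sigma\le2C\min(\sigma,2a)+2Cb$. Together with $B\le C$ this gives (\ref{last}).

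Suppose now that $\sigma<0$. By (\ref{sigma}), $f>0$ and $|\sigma|\le4fb$. By (\ref{static}), $C=4E$, so $R=C/[2(1-f)]$. Therefore
\[
(2C-R)|\sigma|\le2Cb\,\frac{f(3-4f)}{1-f}=2Cb\left[1-\frac{(1-2f)^2}{1-f}\right]\le2Cb .
\]
Hence $2Bb+R\sigma\le2Cb+2C\sigma+(2C-R)|\sigma|\le4Cb+2C\sigma$, which is again (\ref{last}). This proves (\ref{key}), and with it all the inequalities of the Theorem.

\paragraph{Optimality of $8/5$ and $4/5$.}
For small $\eta>0$, let $\chi(r)$ be smooth and nonincreasing, equal to $1$ for $r\le1$ and to $0$ for $r\ge1+\eta$. For small $\delta>0$ set
\begin{equation}
p=\pm\delta\chi,\qquad \rho=(1+\eta)\,\delta\left(\chi-\tfrac12r\chi'\right),
\end{equation}
and determine $m$ and $N$ from (\ref{field}). Then $f$ and $N$ equal $1+O(\delta)$, and (\ref{tolman}) gives
\[
p_\perp=p+\frac{rp'}2+\frac{(\rho+p)(m+4\pi r^3p)}{2rf}.
\]
Both $|p|$ and $|p+\frac12rp'|$ are at most $\rho/(1+\eta)$, and the last term is $O(\delta)\rho$. The spacetime is thus in Class I, without horizons, when $\delta$ is small. Letting $\delta\to0$ and then $\eta\to0$, we find
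\[
\frac{E_M(1)}{M}\longrightarrow\frac{\frac13\pm1}{\frac13+\frac12}=\frac85\quad\text{or}\quad-\frac45 .
\]

\paragraph{Optimality of $1/2$.}
For $N\equiv1$, (\ref{NED}) shows that the dominant energy condition is $-4\rho\le\dot\rho\le0$. Take $\rho=\min(1,r^{-4})$ and smooth it by mollifying $\ln\rho$ as a function of $s$, which preserves this condition. As the mollification is removed, $M\to16\pi/3$ and $E_M(1)\to-8\pi/3$, so $E_M(1)/M\to-\frac12$.

\paragraph{Optimality of (ii) and of the lower bound in (iii).}
We join a de Sitter core to a Reissner-Nordstr\"om exterior through a layer lying deep in the trapped region. Fix $S>0$. Choose smooth functions $0\le u(s)\le1$ and $-1\le w(s)\le1$, with $(u,w)=(0,-1)$ for $s\le0$ and $(u,w)=(0,1)$ for $s\ge S+1$. Take them close in $L^1$ to the step functions $\mathbf 1_{[0,S]}$ and $\operatorname{sign}(s-S)$, respectively. Prescribe the source by
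\begin{equation}\label{source}
a=(1-u)\Delta,\qquad b=\frac{uR\Delta}{2E-R},\qquad c=w\Delta ,
\end{equation}
with $b=0$ outside $[0,S+1]$. Then $a-fb=\Delta$, and (\ref{system}) becomes
\begin{equation}\label{ode}
\dot E=(1-u)\Delta+b,\qquad \dot\Delta=(1+u-2w)\Delta+b,\qquad \dot R=R+2b .
\end{equation}
For $s\le0$ take the de Sitter solution $E=e^{3s}$, $\Delta=3e^{3s}$, $R=\eta e^s$, with $\eta>0$ small.

The right-hand side of (\ref{ode}) is smooth in $(E,\Delta,R)$ for $R<2E$, including at $R=0$. For $\eta=0$ and the step functions, the solution has $R\equiv0$ and
\[
E=1,\quad \Delta=3e^{4s}\quad(0\le s\le S),\qquad E+\Delta=1+3e^{4S}\quad(s\ge S).
\]
By continuous dependence, for small $\eta$ and close enough $u,w$ the solution exists on $[0,S+1]$ and is uniformly close to this one. It satisfies $\Delta>0$ and $0<R<2E$ there. For $s\ge S+1$ it continues as the Reissner-Nordstr\"om solution, on which $E+\Delta$ is constant and $\Delta\to0$.

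Now put $N=R/r$ and $m=E/N$. Since (\ref{ode}) is homogeneous, we may first divide $E,\Delta,R$ by a common constant to make $N=1$ at infinity. The result is a smooth nonsingular black hole with source (\ref{source}). It is in Class I, because $a,b\ge0$ and $a+|f|b=\Delta\ge|c|$ everywhere. In the limit just described,
\begin{equation}\label{limit}
\frac{E_M(e^S)}{M}\longrightarrow\frac{1-3e^{4S}}{1+3e^{4S}} .
\end{equation}
This tends to $-1$ as $S\to\infty$. So $E_M(r)/M$ comes arbitrarily close to $-1$, and $\mathcal E^-/M$ to $1$. The region where $E_M'>0$ has energy $M+\mathcal E^-$, which comes arbitrarily close to $2M$. The proof of the Theorem is complete.

\section{Discussion}

The Theorem replaces the computation of the energy for individual solutions by bounds valid for arbitrary metric functions. The results for the negative M\o ller energy are listed in Table 1. The entry for Class II is also optimal: with $\chi$ as above and $\rho=(1-\chi)r^{-4}$, one has $M\to4\pi$ and $E_M(1+\eta)\to-4\pi$ as $\eta\to0$.

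\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|}
\hline
\textbf{Spacetimes} & \textbf{Supremum of} $\mathcal E^-/M$\\
\hline
Class I, any number of horizons & $1$\\
Class I, no horizon & $4/5$\\
Class I, $N\equiv1$ & $1/2$\\
Class II & $1$\\
Logistic black hole, all $\beta$ and $q\neq0$ & $e^{-2}$\\
\hline
\end{tabular}
\caption{Optimal bounds on the total negative M\o ller energy.}
\end{table}

In static regions a negative M\o ller density signals a violation of the strong energy condition. The violation that Zaslavskii \cite{Zaslavskii} showed to be unavoidable is therefore at most $M$ in total, when measured by the Tolman mass.

There is also a consequence for the horizons. At a horizon of area $\mathcal A$ and signed surface gravity $\kappa=Nf'/2$, one has $E_M=\kappa\mathcal A/4\pi$. Suppose the horizons are $r_1<\dots<r_n$. Each nondegenerate one other than $r_n$ is an end of exactly one bounded component of $\{f>0\}$. On such a component, $E_M$ passes from a nonnegative to a nonpositive value. Adding the contributions to $\mathcal E^-$ gives
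\begin{equation}
\sum_{i<n}|\kappa_i|\,\mathcal A_i\le4\pi\mathcal E^-\le4\pi M .
\end{equation}
This complements Heusler's bound $\kappa_n\mathcal A_n\le4\pi M$ for the event horizon \cite{Heusler}. We do not claim that the constant in this sum is optimal.

For the logistic black hole (\ref{logistic}), equation (\ref{energies}) in Schwarzschild Cartesian coordinates reproduces the results of \cite{Radinschi}:
\begin{equation}
E_E=m,\qquad E_{LL}=E_W=\frac mf,\qquad E_M=M\sech^{2\beta}x\,(1-\beta x\tanh x).
\end{equation}
Its negative energy can be determined exactly. We have
\[
\frac{dE_M}{dx}=-\beta M\sech^{2\beta}x\,\tanh x\left[3+\frac{2x}{\sinh2x}-2\beta x\tanh x\right],
\]
and the bracket decreases strictly from $4$ to $-\infty$. The M\o ller density thus changes sign exactly once, and
\begin{equation}
\frac{\mathcal E^-}{M}=\max_{x>0}\;(y-1)\sech^{2\beta}x,\qquad y=\beta x\tanh x ,
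\end{equation}
which does not involve $q$. The inequalities $\frac12x\tanh x<\ln\cosh x<x\tanh x$, checked by differentiation, give $e^{-2y}<\sech^{2\beta}x<e^{-y}$. Maximizing over $y>1$, we obtain
\begin{equation}
\frac{e^{-3}}{2}<\frac{\mathcal E^-}{M}<e^{-2}.
\end{equation}

Both ends are limiting cases. As $\beta\to\infty$, the point $y=2$ has $x\to0$, so $2\ln\cosh x/(x\tanh x)\to1$ there and $\mathcal E^-\to e^{-2}M$. As $\beta\to0$, the same ratio tends to $2$ uniformly on $y\ge1$, and $\mathcal E^-\to\frac12e^{-3}M$. In this second limit the metric tends to the Schwarzschild metric at each fixed $r$, yet a finite amount of negative energy remains and concentrates at the centre.

Finally, the results give a precise form to the preference for the Einstein complex expressed in \cite{Virbhadra,Radinschi}. Of the four prescriptions in Schwarzschild Cartesian coordinates, it is the only one whose enclosed energy is finite, nonnegative and monotone throughout Classes I and II. Even the mass function $m$, which is the Misner-Sharp mass and agrees with $E_E$ when $N\equiv1$, is not monotone in general. In the family (\ref{source}), $\dot N/N=2b/R$ tends to $3e^{4s}$ on $[0,S]$, so that
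\[
\frac{m(1)}{M}\longrightarrow\frac{\exp\left[\frac34\left(e^{4S}-1\right)\right]}{1+3e^{4S}},
\]
which is unbounded in $S$, while $E_E\le M$. The statements about $E_E$ refer to Cartesian coordinates built from the areal radius, whereas those about $E_M$ concern the Komar integral and are coordinate independent. The proofs use spherical symmetry in an essential way, and the optimal constants for rotating black holes are not determined here.

\end{document}
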